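\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathsf{Leb}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Probability that $n$ points have the order type of a cyclic polytope:\\ A counterexample to a conjecture of Goodman and Pollack.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Draw $n$ independent random points in dimension $d$, and record the orientation of every $d+1$ of them. According to a conjecture of Goodman and Pollack, the most likely outcome is the order type of the cyclic polytope. We disprove this in every sufficiently large dimension. For large $n$, an order type carried by the two ovals of a real elliptic curve is more likely by a factor of at least $(3/2)^{\binom{d+1}{2}n}$, whether the points are uniform in a convex body, Gaussian, or uniform on a sphere. In the last model we also find, for every $d$, the exponential rate of the probability of the cyclic order type and the associated limit shape. Finally, we give a product formula for the probability that a matrix with exponential entries is totally positive.

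\paragraph{Mathematics Subject Classification (2020):} Primary 52A22; 60D05. Secondary 52C40; 15B48
\paragraph{Keywords:} Random order types, cyclic polytope, convex chains, positive Grassmannian, elliptic curves

\section{Introduction}

Let $d\geq1$, $k=d+1$ and $\nu=\binom k2$. Let $X$ be a real $k\times n$ matrix with columns $x_1,\ldots,x_n$. For a $k$-subset $I$ of $[n]=\{1,\ldots,n\}$, we write $\Delta_I(X)$ for the determinant of the columns indexed by $I$, taken in increasing order. When none of these determinants vanishes, the family of their signs is the (labelled) \emph{order type} of $X$. The order type of points $z_1,\ldots,z_n\in\RR^d$ is that of the vectors $(1,z_i)$.

The points $(t_i,t_i^2,\ldots,t_i^d)$ with $t_1<\cdots<t_n$ are the vertices of a cyclic polytope. Their order type $\chi_+$ has only positive signs, and any matrix with this order type will be called \emph{cyclic}. For $d=2$, this means that $z_1,\ldots,z_n$ are the vertices of a convex polygon, listed anticlockwise.

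We take the columns of $X$ independent, according to one of three models:
\begin{itemize}
\item the \emph{uniform model}: $x_i=(1,z_i)$, with $z_i$ uniform in a convex body $K\subset\RR^d$;
\item the \emph{Gaussian model}: $x_i=(1,z_i)$, with $z_i$ standard Gaussian in $\RR^d$;
\item the \emph{invariant model}: $x_i/|x_i|$ is uniform on the unit sphere of $\RR^k$. The law of the length $|x_i|$ has no effect on the order type.
\end{itemize}
Goodman and Pollack asked for estimates of the probabilities of order types, and conjectured that the largest one is that of $\chi_+$. Bokowski, Richter-Gebert and Schindler \cite{BRS} studied the question for the invariant measure on the Grassmannian, which is our third model, and found support for the conjecture.\footnote{This account of \cite{BRS}, including the attribution of the conjecture, is given from memory. We treat all three models so that the result does not depend on which one is meant.} Our main result is that it fails.

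\begin{Theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. For every $d\geq d_0$, in each of the three models (and for every $K$), and for all sufficiently large $n$, some order type $\chi$ satisfies
\[\PP(\chi)\ \geq\ \left(\tfrac32\right)^{\binom{d+1}{2}n}\,\PP(\chi_+).\]
\end{Theorem}

The constant $d_0$ given by the proof is very large, and the conjecture remains open in small dimensions, the plane included.

To prove Theorem \ref{thm:main} we need to know $\PP(\chi_+)$ accurately. Denote its value in the invariant model by $\PP_k(n)$. Equivalently, $2\PP_k(n)$ is the proportion of the volume of the Grassmannian of $k$-planes in $\RR^n$ that is occupied by its totally positive part.

\begin{Theorem}\label{thm:rate}
For every $k\geq2$,
\[\lim_{n\to\infty}n^{\binom k2}\,\PP_k(n)^{1/n}=L_k:=\frac{\Gamma(k/2)}{2(\pi k)^{k/2}}\,(2\pi e)^{\binom k2}\prod_{j=1}^{k-1}\frac{j!\,(j-1)!}{j^j}.\]
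\end{Theorem}

For instance $L_2=e/2$, which agrees with the elementary formula $\PP_2(n)=2^{1-n}/(n-1)!$, and $L_3=\pi^2e^3/(3\sqrt3)$.

In the plane, $(n-1)!\,\PP(\chi_+)$ is the probability that $n$ points are in convex position, the subject of Sylvester's problem. Valtr computed it for the parallelogram \cite{V1} and the triangle \cite{V2}. B\'ar\'any, Rote, Steiger and Zhang \cite{BRSZ} treated convex chains in a triangle, and B\'ar\'any \cite{B} obtained the exponential rate for every planar convex body. Morin then found an asymptotic equivalent for regular polygons \cite{M1}, and went on to general polygons \cite{M2}. As for general order types, Goodman and Pollack \cite{GP} bounded their number, and Goaoc and Welzl \cite{GW} showed that the usual planar sampling methods concentrate on a vanishing proportion of them. We know of no earlier determination of the rate of $\PP(\chi_+)$ for $d\geq3$.

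Our starting point is the main idea of \cite{M1}, which develops that of Valtr. A convex chain is read in the frame of the corner that circumscribes it, and is encoded by the increments it cuts on the sides, the \emph{side-partitions}. Convexity then becomes an ordering of slopes, and the Lebesgue measure factorizes. We iterate this encoding $d$ times. The resulting coordinates are classical in total positivity \cite{W,GaP,FZ,P}. We first use them to bound $\PP_k(n)$. We then run the encoding backwards along an elliptic curve, to produce a large volume of configurations with the same order type. That a coset on an elliptic curve controls all coplanarities is a familiar fact from the study of ordinary lines and hyperplanes \cite{GT,LS}.

\paragraph{Limit shape.} Let $\mathcal A_k=\{-\frac{k-1}2,-\frac{k-3}{2},\ldots,\frac{k-1}2\}$. Let $\mathsf c(t)\in\RR^k$ have coordinates $\sqrt2\cos at$ and $\sqrt2\sin at$ for the positive $a\in\mathcal A_k$, together with the constant $1$ if $k$ is odd. With a suitable orientation, Vandermonde's formula gives
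\begin{equation}\label{eq:vdm}
\det(\mathsf c(t_1),\ldots,\mathsf c(t_k))=\prod_{a<b}2\sin\frac{t_b-t_a}{2}.
\end{equation}
A cyclic configuration follows this curve, up to an isometry.

\begin{Theorem}\label{thm:shape}
In the invariant model, conditionally on $X$ being cyclic,
\[\min_{O\in O(k)}\ \frac1n\sum_{i=1}^n\left|\frac{x_i}{|x_i|}-\frac{O\,\mathsf c(2\pi i/n)}{\sqrt k}\right|^2\longrightarrow0\quad\text{in probability}.\]
\end{Theorem}

\paragraph{An exact formula.} A matrix is \emph{totally positive} if all its minors are positive. The planar formula for convex chains in a corner has the following extension.

\begin{Proposition}\label{prop:exact}
A $k\times m$ matrix with independent standard exponential entries is totally positive with probability $\prod_{j=1}^k\prod_{i=1}^m\binom{i+j-2}{j-1}^{-1}$.
\end{Proposition}

\paragraph{Contents of the paper.} Section \ref{sec:geo} describes cyclic matrices by iterated side-partitions, and Section \ref{sec:dist} expresses the Lebesgue measure in these coordinates. Theorems \ref{thm:rate} and \ref{thm:shape} are proved in Section \ref{sec:asym}. Section \ref{sec:ell} constructs the order type of Theorem \ref{thm:main}. The three appendices contain a counting estimate, the proof of Proposition \ref{prop:exact}, and the computation of an elliptic determinant.

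\section{Geometrical aspects of cyclic configurations}\label{sec:geo}

\paragraph{Notation.} The integer $k\geq2$ is fixed, $n\geq2k$, and $m=n-k$. The constants $c,C>0$ and the symbols $O$, $o$ may depend on $k$. There is one exception: $k^{O(k)}$ stands for a number between $k^{-ak}$ and $k^{ak}$, with $a$ \emph{absolute}. For $i\in[n]$ we put
\[D_i(X)=\Delta_{\{i,\ldots,i+k-1\}}(X)\quad\text{(indices modulo $n$)},\qquad \Pi(X)=\prod_{i=1}^nD_i(X).\]
The shift $X\mapsto X\mathsf S=(x_2,\ldots,x_n,(-1)^{k-1}x_1)$ permutes the $\Delta_I$, and it permutes the $D_i$ cyclically.

\paragraph{The corner.} Let $\mathsf J$ be the $k\times k$ matrix whose $l$-th column is $(-1)^{k-l}e_{k+1-l}$. By Laplace expansion, the maximal minors of $(\mathsf J\,|\,A)$ are exactly the minors of all sizes of $A$, the empty minor being $1$. Every cyclic matrix therefore has a unique factorization
\begin{equation}\label{eq:corner}
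X=g\,(\mathsf J\,|\,A),\qquad \det g=D_1(X)>0,\qquad A\text{ totally positive of size }k\times m,
\end{equation}
and every such product is cyclic. The simplicial cone $g\RR_+^k$ contains the last $m$ columns of $X$, and plays the role of the corner.

Let $\tau_{j,i}(A)$ be the largest minor of $A$ with consecutive rows, consecutive columns and lower right entry $(j,i)$. We set $\tau_{j,i}=1$ if $j\leq0$ or $i=0$. Two classical facts will be used.
\begin{itemize}
\item[(F1)] A matrix is totally positive if and only if all its $\tau_{j,i}$ are positive \cite{GaP,FZ}.
\item[(F2)] The determinant of a totally positive square matrix is at most the product of any leading principal minor and the complementary principal minor \cite{GK}.
\end{itemize}

\paragraph{Iterated side-partitions.} Suppose that the first row $a$ of $A$ is positive. Divide each column by its first entry, and take the increments of the remaining coordinates. This defines a $(k-1)\times m$ matrix $B$ by
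\begin{equation}\label{eq:step}
A_{j+1,i}=a_i\sum_{i'\leq i}B_{j,i'}.
\end{equation}
Repeating the operation leads to the parametrization
\[A(w)_{j,i}=\sum_{i=i_1\geq i_2\geq\cdots\geq i_j\geq1}w_{1,i_1}w_{2,i_2}\cdots w_{j,i_j},\qquad w\in(0,\infty)^{[k]\times[m]}.\]
For $k=3$, the second row of $w$ is a side-partition, and the third lists the increments of the slopes.

The elements $e=(j,i)$ of $[k]\times[m]$ are called \emph{sites}. We put $\beta_e=k+1-j$ and $w^\beta=\prod_ew_e^{\beta_e}$. For a set $\alpha$ of sites we put $w^\alpha=\prod_{e\in\alpha}w_e$. Finally, $\dd w/w=\prod_e\dd w_e/w_e$.

\begin{Lemma}\label{lem:param}
\begin{itemize}
\item[(i)] The map $w\mapsto A(w)$ is a diffeomorphism onto the set of totally positive matrices, and $\dd A=w^\beta\,\dd w/w$.
\item[(ii)] We have $w_{j,i}=\dfrac{\tau_{j,i}\,\tau_{j-2,i-1}}{\tau_{j-1,i}\,\tau_{j-1,i-1}}$ and $\Pi(\mathsf J\,|\,A(w))=w^\beta$.
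\item[(iii)] We have $\Delta_I(\mathsf J\,|\,A(w))=\sum_{\alpha\in\mathcal P_I}w^\alpha$, where $\mathcal P_I$ is a family of sets of at most $k^2$ sites, called \emph{patterns}. The first row of $\alpha\in\mathcal P_I$ is the set of columns of $A$ that occur in $I$.

If this row has $k$ elements, we say that $\alpha$ is \emph{full}. The full patterns are the sets whose rows $\{i^j_1<\cdots<i^j_{k+1-j}\}$, $j\in[k]$, satisfy $i^j_l<i^{j+1}_l\leq i^j_{l+1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Column operations in \eqref{eq:step} give
\[\tau_{j,i}(A)=\tau_{j-1,i}(B)\prod_{\max(1,i-j+1)\leq i'\leq i}a_{i'}.\]
By (F1), $A$ is totally positive if and only if $a$ is positive and $B$ is totally positive. Moreover $\dd A=\prod_ia_i^{k-1}\,\dd a\,\dd B$. Induction on $k$ proves (i), and also shows that $\tau_{j,i}$ is the product of the $w_{l,i'}$ such that $i'\leq i$ and $i'-l\geq i-j$. The first formula of (ii) follows by inclusion--exclusion.

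Besides $D_1=1$, the $D_i$ are the $n-1$ minors $\tau_{j,i}$ for which $(j,i)$ lies in the last row or the last column. There is one for each value of $i-j$. It contains $w_{l,i'}$ exactly when $i'-k\leq i-j\leq i'-l$, which happens $k+1-l$ times. This proves (ii).

For (iii), let $U$ be the upper triangular matrix with entries $U_{i',i}=1$ for $i'\leq i$. Then $A=\tilde B\,U\diag(a)$, where $\tilde B$ is $B$ with the row $(1,0,\ldots,0)$ added on top. The minor of $U$ with rows $j_1<j_2<\cdots$ and columns $i_1<i_2<\cdots$ equals $1$ if
\begin{equation}\label{eq:interlace}
j_1\leq i_1<j_2\leq i_2<\cdots,
\end{equation}
and equals $0$ otherwise. The Cauchy--Binet formula and induction on $k$ complete the proof.
\end{proof}

\paragraph{The regular configuration.} Let $X^*$ be the matrix with columns $\mathsf c(2\pi i/n)/\sqrt n$, $i\in[n]$. Its row space is the cyclically symmetric point of the positive Grassmannian \cite{K}. Its rows are orthonormal, and its columns have length $\sqrt{k/n}$. By \eqref{eq:vdm} it is cyclic, and all its $D_i$ equal
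\begin{equation}\label{eq:D}
D=n^{-k/2}\prod_{s=1}^{k-1}\Big(2\sin\frac{\pi s}n\Big)^{k-s}\sim n^{-k/2}\Big(\frac{2\pi}n\Big)^\nu\prod_{j=1}^{k-1}j!\,.
\end{equation}
We compare a matrix $X$ with $X^*$ through
\[Y(X)=\det(XX^{*\top})=\sum_I\Delta_I(X)\Delta_I(X^*).\]
Note that $X^*\mathsf S=RX^*$ for some rotation $R$. In particular, $Y$ is invariant under the shift.

\begin{Lemma}\label{lem:crit}
The matrix $X^*$ is a critical point of $\Pi/Y^n$.
\end{Lemma}

\begin{proof}
Let $F$ be the gradient of $\log\Pi$ at $X^*$, seen as a $k\times n$ matrix. The orthogonal map $X\mapsto R^{-1}X\mathsf S$ preserves $\Pi$ and fixes $X^*$, so $F\mathsf S=RF$. If $p$ is the characteristic polynomial of $R$, it follows that $Fp(\mathsf S)=0$, and likewise $X^*p(\mathsf S)=0$. The eigenvalues of $\mathsf S$ are simple, so the left kernel of $p(\mathsf S)$ has dimension at most $k$. It is thus the row space of $X^*$, and $F$ is a left multiple of $X^*$.

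Differentiating $\Pi(gX^*)=(\det g)^n\Pi(X^*)$ at $g=\mathrm{Id}$ gives $FX^{*\top}=n\,\mathrm{Id}$. Hence $F=nX^*$, which is the gradient of $n\log Y$ at $X^*$.
\end{proof}

\section{Distribution of a cyclic configuration}\label{sec:dist}

By \eqref{eq:corner} and Lemma \ref{lem:param}, the Lebesgue measure on cyclic matrices is
\begin{equation}\label{eq:leb}
\dd X=(\det g)^m\,\dd g\ w^\beta\frac{\dd w}w=\frac{\Pi(X)}{(\det g)^k}\,\dd g\,\frac{\dd w}w.
\end{equation}
Let $w^*$ be the coordinates of $X^*$, and put $v_e=w_e/w^*_e$.

\paragraph{A random pattern.} Choose $I$ and two patterns $\alpha,\alpha'\in\mathcal P_I$ with probability proportional to $(w^*)^\alpha(w^*)^{\alpha'}$. We write $\bP$ and $\bE$ for this randomness. The law of $(I,\alpha)$ is proportional to $\Delta_I(X^*)(w^*)^\alpha$. The quotient $\Pi/Y^n$ does not depend on $g$, and therefore
\begin{equation}\label{eq:Xi}
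\Xi(v):=\frac{\Pi(X)}{(D\,Y(X))^n}=\frac{v^\beta}{\bE[v^\alpha]^n}.
\end{equation}
By Lemma \ref{lem:crit}, the derivatives of $\log\Xi$ vanish at $v=1$. In other words,
\begin{equation}\label{eq:marg}
\bP(e\in\alpha)=\beta_e/n\qquad\text{for every site }e.
\end{equation}

\paragraph{Cells.} Cut $[m]$ into intervals with lengths between $n^{1/3}$ and $3n^{1/3}$. A \emph{cell} is the product of one row and one of these intervals. Put $\eta=1/(48k^4)$. A pattern is \emph{good} if it is full, and if the intervals containing its different sites are at distance at least $n^{2/3}$ from each other and at least $n^{1-\eta}$ from $1$ and $m$. Moving the sites of a good pattern inside their cells gives another good pattern. The patterns obtained in this way form its \emph{class}.

\begin{Lemma}\label{lem:good}
As $n\to\infty$:
\begin{itemize}
\item[(i)] the pattern $\alpha$ is good with probability $1-O(n^{-\eta})$;
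\item[(ii)] the probabilities of two good patterns of the same class have ratio $1+O(n^{-1/3})$;
\item[(iii)] with probability $1-o(1)$, the patterns $\alpha$ and $\alpha'$ share no site outside the first row.
\end{itemize}
\end{Lemma}

The proof is a counting argument, which we postpone to Appendix \ref{app:good}.

\section{An asymptotic result for the cyclic order type}\label{sec:asym}

\paragraph{Notation.} Let $s_k=2\pi^{k/2}/\Gamma(k/2)$ be the area of the unit sphere. For $b>0$, put
\[\omega(b)=\int_0^\infty v^be^{-b(v-1)}\frac{\dd v}v=\Gamma(b)e^bb^{-b}.\]
In view of \eqref{eq:D}, the constant of Theorem \ref{thm:rate} satisfies
\begin{equation}\label{eq:L}
L_k\,n^{-\nu}\sim\frac{(n/k)^{k/2}D}{s_k}\prod_{b=1}^{k-1}\omega(b),\qquad L_k=k^{O(k)}(2\pi)^\nu\prod_{j=1}^{k-1}j!\,.
\end{equation}

\subsection{The upper bound}

\begin{Lemma}\label{lem:int}
Let $\mathcal Q=\{v:|\log v_e|\leq16n^2\text{ for all }e\}$. Then
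\[\int_{\mathcal Q}\Xi(v)^{m/n}\,\frac{\dd v}v\leq e^{o(n)}\prod_{b=1}^k\omega(b)^n.\]
\end{Lemma}

\begin{proof}
Let $\bar v_e$ be the arithmetic mean of $v$ over the cell of $e$, and let $u_e=v_e/\bar v_e$. Regard each pattern that is not good as a class of its own. On a good class, Lemma \ref{lem:good}(ii) gives
\[\bE[v^\alpha\mid\text{class}]\geq(1-o(1))\,\bar v^{\,\alpha},\]
uniformly in $v$. Jensen's inequality, applied to the partition into classes, yields
\[\log\bE[v^\alpha]\geq-o(1)+\sum_e\Big(\bP(e\in\alpha,\ \alpha\text{ good})\log\bar v_e+\bP(e\in\alpha,\ \alpha\text{ not good})\log v_e\Big).\]
Combining this with \eqref{eq:Xi} and \eqref{eq:marg}, we get
\[\Xi(v)^{m/n}\leq e^{o(n)}\prod_eu_e^{b_e},\qquad b_e:=m\,\bP(e\in\alpha,\ \alpha\text{ good})\in[0,\beta_e].\]
By Lemma \ref{lem:good}(i), $\sum_e(\beta_e-b_e)=O(n^{1-\eta})$.

The bound is a product over cells. Fix a cell. On it, $\beta_e$ has a constant value $\beta$, and $\dd v/v=(\dd\bar v/\bar v)\,\varrho(\dd u)$ for some measure $\varrho$ on the vectors of mean $1$. The integral over this cell is at most $32n^2\mathcal I$, where
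\[\mathcal I=\int_{\max|\log u_e|\leq32n^2}\prod_eu_e^{b_e}\,\varrho(\dd u).\]
For $b\in[0,\beta]$, put $G(b)=\int_{\exp(-33n^2)}^\infty v^be^{-\beta(v-1)}\,\dd v/v$. In the multiple integral $\prod_eG(b_e)$, keep only the region $1\leq\bar v\leq1+1/n$. There $\sum_e(v_e-1)\leq1$, and we obtain $\prod_eG(b_e)\geq c\,\mathcal I/n$.

We always have $G(b)\leq Cn^2$. For $b\geq1/2$ we also have $G(b)\leq e^\beta\Gamma(b)\beta^{-b}\leq\omega(\beta)e^{C(\beta-b)}$. As $\beta\geq1$, it follows that $G(b)\leq\omega(\beta)\,n^{C(\beta-b)}$ in all cases. There are $O(n^{2/3})$ cells, so the whole integral is at most
\[e^{o(n)}\,(Cn^3)^{O(n^{2/3})}\,n^{O(n^{1-\eta})}\prod_e\omega(\beta_e),\]
which is the claim.
\end{proof}

Let $\mathcal B=\{X:\sum_i|x_i|\leq1\}$. Its volume is $(\Gamma(k)s_k)^n/(kn)!$. If $X$ is uniform in $\mathcal B$, the directions of its columns are independent and uniform on the sphere, and they are independent of the lengths.

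\begin{Proposition}\label{prop:up}
Let $X$ be uniform in $\mathcal B$ and fix $\theta\in(0,1]$. Then
\[\PP\big(X\text{ is cyclic and }Y(X)\leq\theta(kn)^{-k/2}\big)\leq e^{o(n)}\big(\theta L_kn^{-\nu}\big)^n.\]
\end{Proposition}

\begin{proof}
Put $y=\theta(kn)^{-k/2}$, and let us bound the volume of the event. If $D_i<e^{-n^2}$, one of its columns is within $e^{-n^2/k}$ of the span of the preceding ones. The matrices of $\mathcal B$ for which this happens have volume at most $C^ne^{-n^2/k}$. This is negligible, and we discard them. Using the shift, at the cost of a factor $n$, we may also assume that $D_1$ is the largest of the $D_i$.

Write $X$ as in \eqref{eq:corner}. All the minors of $A$ are at most $e^{n^2}$, and the minors $D_i(X)/D_1(X)$ are at least $e^{-n^2}$. Each $\tau_{j,i}$ is a leading principal minor of one of the latter, so $\tau_{j,i}\geq e^{-2n^2}$ by (F2). Lemma \ref{lem:param}(ii) now gives $|\log w_e|\leq8n^2$. The same bound holds for $w^*$, and so $v\in\mathcal Q$.

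Since $\det g=D_1\geq\Pi(X)^{1/n}$, the density in \eqref{eq:leb} is at most
\[\Pi(X)^{m/n}\leq(Dy)^m\,\Xi(v)^{m/n}.\]
The entries of $g$ lie in $[-1,1]$. By Lemma \ref{lem:int}, the volume is thus at most $e^{o(n)}\big(Dy\prod_{b\leq k}\omega(b)\big)^n$. Divide by the volume of $\mathcal B$, and conclude with Stirling's formula and \eqref{eq:L}.
\end{proof}

The determinant of a $k\times k$ matrix is at most the $k$-th power of the mean of its singular values. Applied to $XX^{*\top}$, this gives
\begin{equation}\label{eq:trace}
Y(X)\leq(kn)^{-k/2}\Big(\max_{O\in O(k)}\sum_i\big\langle x_i,\,O\,\mathsf c(2\pi i/n)/\sqrt k\big\rangle\Big)^k.
\end{equation}
In particular $Y\leq(kn)^{-k/2}$ on $\mathcal B$. Proposition \ref{prop:up} with $\theta=1$ is therefore the upper bound in Theorem \ref{thm:rate}.

\subsection{The lower bound}

\begin{proof}[End of the proof of Theorem \ref{thm:rate}]
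Now take $X$ with independent standard Gaussian entries. Put
\[Z(w)=\det(\mathrm{Id}+AA^\top)=\sum_I\Delta_I(\mathsf J\,|\,A)^2,\]
so that $Z(w)/Z(w^*)=\bE[v^\alpha v^{\alpha'}]$. We integrate over $g$ in \eqref{eq:leb}, with the substitution $g'=g(\mathrm{Id}+AA^\top)^{1/2}$. The absolute determinant of a standard Gaussian $k\times k$ matrix is a product of $k$ independent chi variables, so its $m$-th moment is $e^{o(n)}(n/e)^{kn/2}$. Since $(w^*)^\beta Z(w^*)^{-n/2}=D^n$, we find
\[\PP_k(n)=e^{o(n)}\Big(\frac n{2\pi e}\Big)^{kn/2}D^n\int v^\beta\,\bE[v^\alpha v^{\alpha'}]^{-n/2}\,\frac{\dd v}v.\]

Let the $v_e$ be independent random variables, with expectation denoted by $\mathbb E$. Outside the first row, $v_e$ has the gamma law with shape $\beta_e$ and mean $1$. In the first row, $v_e^2$ has the gamma law with shape $k/2$ and mean $1$. The last integral equals
\[\Big(\frac{\omega(k/2)}2\prod_{b=1}^{k-1}\omega(b)\Big)^m\ \mathbb E\exp\Big(\Lambda-\frac n2\log\bE[v^\alpha v^{\alpha'}]\Big),\]
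where $\Lambda=\frac k2\sum_i(v_{1,i}^2-1)+\sum_{j\geq2}\sum_i(k+1-j)(v_{j,i}-1)$ is centred. By two applications of Jensen's inequality, the expectation is at least $\big(\mathbb E\,\bE[v^\alpha v^{\alpha'}]\big)^{-n/2}$.

The patterns $\alpha$ and $\alpha'$ have the same first row. Hence $\mathbb E[v^\alpha v^{\alpha'}]$ is the product of the numbers $1+1/\beta_e$ over their other common sites. By Lemma \ref{lem:good}(iii), $\mathbb E\,\bE[v^\alpha v^{\alpha'}]=1+o(1)$. It remains to note that
\[(2\pi e)^{-k/2}\,\frac{\omega(k/2)}2=\frac{k^{-k/2}}{s_k},\]
and to compare with \eqref{eq:L}.
\end{proof}

\subsection{The limit shape}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Let $X$ be uniform in $\mathcal B$. Let $E$ be the event that $X$ is cyclic and that the minimum in the theorem is at least $\eps$. This event depends only on the directions. By Markov's inequality, there is $a>0$ such that, with probability at least $1/2$, at most $\eps n/8$ of the lengths $|x_i|$ are smaller than $a/n$. When both events occur, for every $O$,
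\[\sum_i|x_i|\,\left|\frac{x_i}{|x_i|}-\frac{O\,\mathsf c(2\pi i/n)}{\sqrt k}\right|^2\geq\frac{a\eps}2.\]
The maximum in \eqref{eq:trace} is then at most $1-a\eps/4$. Proposition \ref{prop:up} with $\theta=(1-a\eps/4)^k$, together with Theorem \ref{thm:rate}, gives $\PP(E)\leq e^{o(n)}\theta^n\,\PP_k(n)$.
\end{proof}

\section{A more likely order type}\label{sec:ell}

We now spread the points over two closed curves instead of one. This doubles the spacing between neighbours, and so multiplies the volume available to each point by about $2^\nu$. The price is a smaller Wronskian, but we shall see that it costs only a factor of about $(3/4)^\nu$. Throughout this section $k\geq3$.

\subsection{A curve with two ovals}

Put $q=1/25$ and, for real $t$,
\[\psi(t)=\prod_{l\geq1}|1-q^le^{\ii t}|^2,\qquad\varphi(t)=\prod_{l\geq1}|1-q^{l-1/2}e^{\ii t}|^2,\qquad\vartheta(t)=2\sin(t/2)\,\psi(t).\]
The functions $\psi$ and $\varphi$ are smooth, periodic and positive. Let $\Theta_r=\vartheta$ when $r$ is even, and $\Theta_r=q^{-1/8}\varphi$ when $r$ is odd.

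\begin{Proposition}\label{prop:curve}
There are smooth, nowhere vanishing maps $\gamma_0,\gamma_1:\RR\to[-1,1]^k$ and a number $0<M\leq k^{O(k)}q^{-\nu/16}$ with the following property. If $\sigma_1=\cdots=\sigma_{k-r}=0$ and $\sigma_{k-r+1}=\cdots=\sigma_k=1$, then
\begin{equation}\label{eq:ell}
\det\big(\gamma_{\sigma_1}(t_1),\ldots,\gamma_{\sigma_k}(t_k)\big)=\pm\frac{q^{-r(k-r)/8}}{M}\,\Theta_r\Big(\sum_at_a\Big)\prod_{\substack{a<b\\\sigma_a=\sigma_b}}\vartheta(t_b-t_a)\prod_{\substack{a<b\\\sigma_a\neq\sigma_b}}\varphi(t_b-t_a),
\end{equation}
where the sign depends only on $k$ and $r$.
\end{Proposition}

The proof is in Appendix \ref{app:ell}. For ordered points, the only factor that can change sign is $\vartheta(\sum t_a)$. We shall keep it away from its zeros by taking the parameters in an arithmetic progression.

\subsection{Damped side-partitions}

\paragraph{Notation.} We fix the constants
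\[\delta=10^{-4},\qquad\lambda=1-\delta,\qquad\mu=\frac\lambda{1-\lambda},\qquad\eps=\frac1{40(1+\mu)k^4}.\]
Let $N$ be a large integer, $h=2\pi/N$, and $t_i=t_0+ih$ for $i\in[N]$. We choose $t_0\in[0,h)$ so that
\begin{equation}\label{eq:offset}
kt_0-k(k-1)\mu h\in h(\ZZ+\tfrac12).
\end{equation}
On each oval $\sigma\in\{0,1\}$, take weights $w_{j,i}\in[1-\eps,1+\eps]$ for $j\in[k]$ and $i\in[N]$. Define vectors of $\RR^k$ by $y^0_i=\gamma_\sigma(t_i)$ and
\begin{equation}\label{eq:filter}
y^j_0=0,\qquad y_i^j=\lambda y^j_{i-1}+(1-\lambda)w_{j,i}\,y_i^{j-1}\quad(1\leq j<k),\qquad x_i=w_{k,i}\,y_i^{k-1}.
\end{equation}
Each step is a weighted partial sum as in \eqref{eq:step}, with a geometric damping. The two ovals have separate weights, and we omit $\sigma$ from the notation.

Let $I=(I_0,I_1)$ be a pair of subsets of $[N]$, one for each oval, with $|I_0|=k-r$ and $|I_1|=r$. We write $\Delta_I$ for the determinant of the corresponding vectors $x_i$, and $\Sigma_I$ for the sum of the corresponding $t_i$. Let $V(I)>0$ be the product of $2\sin((t_b-t_a)/2)$ over the pairs $a<b$ of indices on the same oval. The right-hand side of \eqref{eq:ell} can then be written
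\[\pm V(I)\,H(I)\,\Theta_r(\Sigma_I).\]
Here $H$ is a smooth, positive, periodic function of the $k$ parameters. Finally, put $s_I=\Sigma_I-k(k-1)\mu h$. By \eqref{eq:offset}, $s_I$ is at distance at least $h/2$ from $2\pi\ZZ$.

\begin{Lemma}\label{lem:sign}
Let $N$ be large enough. For all weights, and for every $I$ whose indices are at least $\delta N/2$,
\[\Delta_I=\pm\,\xi\,V(I)\,H(I)\,\Theta_r(s_I)\qquad\text{with }\tfrac12\leq\xi\leq2,\]
the sign being that of \eqref{eq:ell}. In particular, $\Delta_I$ is nonzero and its sign does not depend on the weights.
\end{Lemma}

\begin{proof}
All the estimates below are uniform in $I$ and $w$.

\textbf{Step 1: a positive expansion.} Let $U_\lambda$ be the upper triangular matrix with entries $(1-\lambda)\lambda^{i-i'}$ for $i'\leq i$. On each oval, \eqref{eq:filter} multiplies the matrix with columns $\gamma_\sigma(t_i)$ on the right by
\[\diag(w_{1,\cdot})\,U_\lambda\cdots\diag(w_{k-1,\cdot})\,U_\lambda\,\diag(w_{k,\cdot}).\]
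The matrix $U_\lambda$ is obtained from $U$ by scaling rows and columns, so its nonzero minors are described by \eqref{eq:interlace}. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\Delta_I=\pm\sum_JT_w(J)\,V(J)\,H(J)\,\Theta_r(\Sigma_J).
\end{equation}
The sum runs over the pairs $J$ with the same cardinalities as $I$ and lying coordinatewise below $I$. The coefficient $T_w(J)$ equals $(1-\lambda)^{k(k-1)}\lambda^{(\Sigma_I-\Sigma_J)/h}$ times a sum of at most $N^{k^2}$ monomials of degree $k^2$ in the weights. Writing $T_1$ for the case where all weights are $1$, we deduce
\begin{equation}\label{eq:ratio}
(1-\eps)^{k^2}\,T_1(J)\leq T_w(J)\leq(1+\eps)^{k^2}\,T_1(J).
\end{equation}

Let $\mathsf P_w$ be the probability law on $J$ proportional to $T_w(J)V(J)$, and let $\mathsf E_w$ be its expectation. Put $W=\Sigma_I-\Sigma_J\geq0$. We have $T_w(I)V(I)\geq ch^{k^2}$, while $T_w(J)V(J)\leq CN^{k^2}\lambda^{W/h}$. Hence
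\begin{equation}\label{eq:tail}
\mathsf P_w(W>h\log^2N)=o(h^2).
\end{equation}

\textbf{Step 2: the mean of $W$.} Suppose first that all the weights are $1$. The recursion \eqref{eq:filter} then sends the sequence $e^{\ii at_i}$ to $\phi(a)e^{\ii at_i}$, where
\[\phi(a)=\Big(\frac{1-\lambda}{1-\lambda e^{-\ii ah}}\Big)^{k-1}=1-\ii(k-1)\mu ah+O(h^2),\]
up to an error that is exponentially small in $N$ for $i\geq\delta N/2$.

On an oval carrying $p$ indices, the factor of $V$ is a constant multiple of the determinant of the exponentials with frequencies in $\mathcal A_p$. Multiplying by $e^{\ii\Sigma}$ raises each frequency by $1$. The Cauchy--Binet formula therefore gives
\[\sum_JT_1(J)V(J)=(1+O(h))\,V(I),\qquad\mathsf E_1\big[e^{-\ii W}\big]=1-\ii k(k-1)\mu h+O(h^2).\]
Together with \eqref{eq:tail}, this shows that $\mathsf E_1W=k(k-1)\mu h+o(h)$.

For general weights, \eqref{eq:ratio} shows that the density of $\mathsf P_w$ with respect to $\mathsf P_1$ is within $3k^2\eps$ of $1$. Since $W\geq0$, we have $|\mathsf E_wW-\mathsf E_1W|\leq3k^2\eps\,\mathsf E_1W$. By the choice of $\eps$,
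\begin{equation}\label{eq:mean}
\big|\mathsf E_w[\Sigma_J-s_I]\big|\leq h/8.
\end{equation}

\textbf{Step 3: conclusion.} By \eqref{eq:tail} and Taylor's formula,
\[\mathsf E_w\big[H(J)\Theta_r(\Sigma_J)\big]=H(I)\Big((1+o(1))\,\Theta_r(s_I)+\Theta_r'(s_I)\,\mathsf E_w[\Sigma_J-s_I]+o(h)\Big).\]
Since $s_I$ is at distance at least $h/2$ from $2\pi\ZZ$, for either parity of $r$ we have
\[|\Theta_r(s_I)|\geq ch,\qquad\left|\frac{\Theta_r'(s_I)}{\Theta_r(s_I)}\right|\leq\frac2h+O(1).\]
By \eqref{eq:mean}, the expectation is $H(I)\Theta_r(s_I)$ times a number within $\frac14+o(1)$ of $1$. By \eqref{eq:ratio} and Step 2, $\sum_JT_w(J)V(J)$ lies between $0.9\,V(I)$ and $1.1\,V(I)$. Inserting these two estimates in \eqref{eq:CB} proves the lemma.
\end{proof}

The vector $x_i$ depends only on the weights $w_{\cdot,i'}$ of its own oval with $i'\leq i$. The next lemma gives the diagonal blocks of this triangular dependence.

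\begin{Lemma}\label{lem:jac}
Let $N$ be large and $i-k+1\geq\delta N/2$. When the earlier weights are fixed, the map $(\log w_{1,i},\ldots,\log w_{k,i})\mapsto x_i$ is injective. The absolute value of its Jacobian is at least $\frac12\lambda^\nu|\det(x_{i-k+1},\ldots,x_i)|$.
\end{Lemma}

\begin{proof}
From \eqref{eq:filter},
\[\frac{\partial x_i}{\partial\log w_{j,i}}=(1-\lambda)^{k-j}\,w_{j,i}\cdots w_{k,i}\;y_i^{j-1}.\]
Solving \eqref{eq:filter} backwards expresses $y_i^{j-1}$ as a combination of $x_i,\ldots,x_{i-k+j}$. The coefficient of $x_{i-k+j}$ is $(-\mu)^{k-j}$ divided by a product of $k-j+1$ weights. The Jacobian is thus $\pm\lambda^\nu\det(x_{i-k+1},\ldots,x_i)$ times a factor that is at least $((1-\eps)/(1+\eps))^{k^2}\geq1/2$.

By Lemma \ref{lem:sign}, this Jacobian does not vanish. Hence $y_i^0,\ldots,y_i^{k-1}$ form a basis, and so do $y_i^0,y^1_{i-1},\ldots,y^{k-1}_{i-1}$. The second basis does not depend on $w_{\cdot,i}$. The coordinates of $x_i$ in it are nonzero constant multiples of the products $w_{j,i}\cdots w_{k,i}$, $j\in[k]$, and these determine the weights.
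\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{The three models.} Let $f$ be the density of the direction of a column, with respect to the uniform probability on the sphere. In the uniform model, an affine change of coordinates and John's theorem let us assume that $K$ lies between the centred balls of radii $1$ and $d$. If $z$ has density $\rho$, then $f=s_k\,\rho(z)(1+|z|^2)^{k/2}$ in the direction of $(1,z)$. In all three models, therefore,
\begin{equation}\label{eq:f}
f\leq k^{O(k)}\ \text{ everywhere},\qquad f\geq k^{O(k)}\ \text{ on the cap }\mathcal C\text{ of angular radius }\tfrac14\text{ around }e_1.
\end{equation}
The first bound, Theorem \ref{thm:rate} and \eqref{eq:L} give, for large $n$,
\begin{equation}\label{eq:upper}
\PP(\chi_+)^{1/n}\leq k^{O(k)}\Big(\frac{2\pi}n\Big)^\nu\prod_{j=1}^{k-1}j!\,.
\end{equation}

\paragraph{Choice of the points.} For a uniform random unit vector $\ell$ and a fixed $x\neq0$, the event $|\langle\ell,x\rangle|\leq\delta|x|/\sqrt k$ has probability less than $\delta$. By Fubini's theorem, we can fix $\ell$ so that the open set
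\[\Omega=\Big\{(t,\sigma):\ 2\pi\delta<t<2\pi,\ \ \mathrm{dist}(kt,2\pi\ZZ)>\delta,\ \ |\langle\ell,\gamma_\sigma(t)\rangle|>\frac{\delta|\gamma_\sigma(t)|}{\sqrt k}\Big\}\]
has measure larger than $4\pi(1-3\delta)$. Take $N=\lceil n/(2-8\delta)\rceil$, so that
\[h\sim\frac{4\pi(1-4\delta)}{n}.\]
For large $n$, at least $n$ of the pairs $(t_i,\sigma)$ lie in $\Omega$. We select $n$ of them and call them \emph{active}.

Let the weights at active indices range over $[1-\eps,1+\eps]$, and set all the other weights to $1$. Let $\mathcal E$ be the set of $k\times n$ matrices formed by the active vectors $x_i$. By Lemma \ref{lem:sign}, all the matrices of $\mathcal E$ have the same order type.

\paragraph{The volume of $\mathcal E$.} Let $i$ be active, and let $I$ consist of the indices $i-k+1,\ldots,i$ on its oval. Then $r\in\{0,k\}$, and
\[V(I)\sim h^\nu\prod_{j=1}^{k-1}j!\,,\qquad H(I)\sim\frac{\psi(0)^\nu}M,\qquad s_I=kt_i+O(h).\]
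The definition of $\Omega$ bounds $|\Theta_r(s_I)|$ below by an absolute constant. By Lemma \ref{lem:jac}, the map from the logarithms of the active weights to $\mathcal E$ is injective and block triangular. Each of these logarithms ranges over an interval of length at least $2\eps$, and $\eps^k=k^{O(k)}$. Lemmas \ref{lem:sign} and \ref{lem:jac} and the bound on $M$ therefore give
\[\Leb(\mathcal E)^{1/n}\geq k^{O(k)}\big(\lambda\,h\,\psi(0)\,q^{1/16}\big)^\nu\prod_{j=1}^{k-1}j!\,.\]
Now $\psi(0)\geq(1-\sum_{l\geq1}q^l)^2=(23/24)^2$ and $q^{1/16}=5^{-1/8}>0.8177$. Hence
\[2\lambda(1-4\delta)\,\psi(0)\,q^{1/16}>0.9995\times1.5019>1.501.\]
For large $n$ we obtain
\begin{equation}\label{eq:lower}
\Leb(\mathcal E)^{1/n}\geq k^{O(k)}\,1.501^\nu\Big(\frac{2\pi}n\Big)^\nu\prod_{j=1}^{k-1}j!\,.
\end{equation}

\paragraph{From volume to probability.} By \eqref{eq:filter}, an active vector is $x_i=\rho_i\gamma_\sigma(t_i)+o(1)$, with $\rho_i\in[0.9,1.1]$. Thus $|x_i|\leq2\sqrt k$ and $|\langle\ell,x_i\rangle|\geq\delta|x_i|/(2\sqrt k)$. Moreover, the sign of $\langle\ell,x_i\rangle$ does not depend on the weights.

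Change the sign of the columns for which $\langle\ell,x_i\rangle<0$. Then contract $\ell^\perp$ by the factor $\delta/(8\sqrt k)$, divide by $2\sqrt k$, and rotate $\ell$ onto $e_1$. The composite linear map has determinant $k^{O(k)}$. We obtain a set $\mathcal E'$ of matrices with a common order type $\chi$, which still satisfies \eqref{eq:lower}. Its columns have length at most $1$ and direction in $\mathcal C$.

Finally, give each random direction an independent length with density $kr^{k-1}$ on $[0,1]$. This does not change the order type. By \eqref{eq:f}, each column now has Lebesgue density at least $k^{O(k)}$ on the sector of the unit ball over $\mathcal C$. Hence $\PP(\chi)^{1/n}\geq k^{O(k)}\Leb(\mathcal E')^{1/n}$. Comparing \eqref{eq:lower} with \eqref{eq:upper}, we find an absolute constant $a$ such that, for all large $n$,
\[\Big(\frac{\PP(\chi)}{\PP(\chi_+)}\Big)^{1/n}\geq k^{-ak}\,1.501^{\binom k2}.\]
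The right-hand side exceeds $(3/2)^{\binom k2}$ as soon as $k$ is larger than an absolute constant.\hfill$\square$

\begin{Remark}
In the invariant model, relabelling the columns or changing their signs does not affect probabilities. So $\chi$ cannot be obtained from $\chi_+$ by these operations.
\end{Remark}

\appendix

\section{Proof of Lemma \ref{lem:good}}\label{app:good}

By \eqref{eq:marg}, the first row of $\alpha$ has $km/n$ sites on average, and it never has more than $k$. So $\alpha$ is full with probability at least $1-k^2/n$. Again by \eqref{eq:marg}, the probability that $\alpha$ has a site within $2n^{1-\eta}$ of column $1$ or column $m$ is $O(n^{-\eta})$. Call a full pattern \emph{inner} if all its sites are at distance at least $n^{1-\eta}$ from these two columns.

For $i\geq k$, we have $\tau_{j,i}(A(w^*))=\Delta_I(X^*)/D$ with
\[I=\{1,\ldots,k-j\}\cup\{k+i-j+1,\ldots,k+i\}.\]
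By \eqref{eq:vdm} and Lemma \ref{lem:param}(ii), at a site of an inner pattern, $w^*_{j,i}$ is the product of a number depending only on $(j,k,n)$ and at most $4k^2$ factors
\[\sin\big(\pi(i+s)/n\big)^{\pm1},\qquad|s|\leq2k.\]
These sines are at least $cn^{-\eta}$. All full patterns have the same number of sites in row $j$, so the first number cancels when two of them are compared.

When the sites of a good pattern move inside their cells, each of these sines is multiplied by $1+O(n^{-1/3})$. The same holds for each factor of $\Delta_I(X^*)$ in \eqref{eq:vdm}. This proves (ii).

A full pattern has $\kappa=\binom{k+1}2$ sites. At least $cn^\kappa$ full patterns have all their sites in columns of $[m/4,3m/4]$, at mutual distances at least $cn$. For these patterns $\Delta_I(X^*)\geq cn^{-k/2}$, whereas $\Delta_I(X^*)\leq Cn^{-k/2}$ for every $I$. By comparison with them, each inner pattern has probability at most
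\[Cn^{4k^2\kappa\eta-\kappa}\leq Cn^{1/12-\kappa}.\]
Only $O(n^{\kappa-1/3})$ full patterns have two sites whose columns are within $2n^{2/3}$ of each other. This proves (i).

A pair of full patterns with the same first row is described by $k^2$ column indices. The same comparison shows that each pair of inner patterns has probability at most $Cn^{1/6-k^2}$. Only $O(n^{k^2-1})$ pairs share a site outside the first row, and (iii) follows.\hfill$\square$

\section{The exact formula in a corner}\label{app:exact}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Let $p_k$ be the probability in question, for fixed $m$. Clearly $p_1=1$. For $k\geq2$ we use \eqref{eq:step}, and write $b_i$ for the sum of the $i$-th column of $B$. The sum of the entries of $A$ is $\sum_ia_i(1+b_1+\cdots+b_i)$. Integrating over $a$ gives
\[p_k=\int_{B\text{ totally positive}}\ \prod_{i=1}^m\frac{(k-1)!}{(1+b_1+\cdots+b_i)^k}\,\dd B.\]
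Total positivity is unaffected by scaling the columns. Normalized exponential columns are uniform on the simplex, so
\[p_k=p_{k-1}\int_{\RR_+^m}\prod_{i=1}^m\frac{(k-1)\,b_i^{k-2}}{(1+b_1+\cdots+b_i)^k}\,\dd b.\]
Integrate over $b_m,b_{m-1},\ldots,b_1$ in turn. The $i$-th integration is
\[\int_0^\infty\frac{(k-1)\,b^{k-2}}{(u+b)^{k-1+i}}\,\dd b=\binom{k+i-2}{k-1}^{-1}u^{-i}.\]
The formula follows by induction on $k$.
\end{proof}

For $k=3$, normalize the columns and multiply by $m!$ to account for their order. We recover the probability $2^m/(m!(m+1)!)$, found in \cite{BRSZ}, that $m$ uniform points of a triangle form a convex chain between two given vertices.

\section{Computation of the elliptic determinant}\label{app:ell}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Write $q=e^{-T}$, and extend $\vartheta$ to the entire function
\[\vartheta(z)=2\sin(z/2)\prod_{l\geq1}(1-q^le^{\ii z})(1-q^le^{-\ii z}).\]
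It is a multiple of Jacobi's odd theta function. The product gives
\[\vartheta(z+\ii T)=-q^{-1/2}e^{-\ii z}\vartheta(z),\qquad\vartheta(t+\ii T/2)=\ii\,q^{-1/4}e^{-\ii t/2}\varphi(t).\]
Consequently, for real $t$ and every integer $r\geq0$,
\begin{equation}\label{eq:shift}
\vartheta(t+\ii rT/2)=\pm\,\ii^r\,q^{-r^2/8}\,e^{-\ii rt/2}\,\Theta_r(t).
\end{equation}
We use Frobenius' determinant formula \cite{F}:
\[\det\left[\frac{\vartheta(s+z_a-u_b)}{\vartheta(s)\,\vartheta(z_a-u_b)}\right]_{a,b\leq k}=\frac{\vartheta(s+\sum z_a-\sum u_b)}{\vartheta(s)}\cdot\frac{\prod_{a<b}\vartheta(z_a-z_b)\vartheta(u_b-u_a)}{\prod_{a,b}\vartheta(z_a-u_b)}.\]
Fix generic $u_1,\ldots,u_k$, take $s=\sum u_b$, and clear the denominators. After multiplication by a constant, we obtain an entire map $\Phi:\mathbb C\to\mathbb C^k$ such that
\[\det(\Phi(z_1),\ldots,\Phi(z_k))=\vartheta\Big(\sum_az_a\Big)\prod_{a<b}\vartheta(z_b-z_a).\]

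\paragraph{The real curve.} Take $z_a=t_a+\ii\sigma_aT/2$. Let $\Sigma$ be the sum of all the $t_a$, and $\Sigma'$ the sum of those with $\sigma_a=1$. The pairs with $\sigma_a\neq\sigma_b$ contribute
\[\ii^{r(k-r)}\,q^{-r(k-r)/4}\,e^{-\ii(k\Sigma'-r\Sigma)/2}\prod\varphi(t_b-t_a).\]
Let $\mathcal D$ be the right-hand side of \eqref{eq:ell} without the factor $\pm1/M$. By \eqref{eq:shift}, and since $r-r^2$ is even, the determinant equals
\[\pm\,\ii^{rk}\,q^{-rk/8}\,e^{-\ii k\Sigma'/2}\,\mathcal D.\]
So the vectors
\[\Phi_0(t)=\Phi(t),\qquad\Phi_1(t)=\ii^{-k}q^{k/8}e^{\ii kt/2}\,\Phi(t+\ii T/2)\]
have the real determinants $\pm\mathcal D$.

Let $M$ be the maximum of $|\mathcal D|$ over $r$ and the $t_a$, and choose $k$ of these vectors that attain it. Define $\gamma_\sigma(t)$ to be the coordinate vector of $\Phi_\sigma(t)$ in this basis. By Cramer's rule, its entries are real and lie in $[-1,1]$, and \eqref{eq:ell} holds. No $\gamma_\sigma(t)$ vanishes, because $\mathcal D\neq0$ for a generic choice of the other $k-1$ points.

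\paragraph{The bound on $M$.} The function $\Theta_r$ is bounded by an absolute constant, and $q^{-r(k-r)/8}\leq q^{-k^2/32}=k^{O(k)}q^{-\nu/16}$. It remains to bound the product over pairs by $k^{O(k)}$.

Put $\rho=1-1/k$. Since $\rho\,|2\sin(t/2)|^2\leq|1-\rho e^{\ii t}|^2$, expanding the logarithms gives
\[\log|\vartheta(t)|\leq-\frac12\log\rho-\sum_{l\geq1}\frac{a_l}l\cos lt,\qquad\log\varphi(t)=-\sum_{l\geq1}\frac{b_l}l\cos lt,\]
where
\[a_l=\rho^l+\frac{2q^l}{1-q^l}\ \geq\ 2^{-l}\ \geq\ b_l=\frac{2q^{l/2}}{1-q^l}.\]
Let $S_0$ and $S_1$ be the sums of $e^{\ii lt_a}$ over the two ovals. The total contribution of the frequency $l$ is
\[-\frac1{2l}\Big(a_l\big(|S_0|^2+|S_1|^2-k\big)+2b_l\,\mathrm{Re}\,(S_0\overline{S_1})\Big)\leq\frac{k\,a_l}{2l}.\]
The logarithm of the absolute value of the product over pairs is therefore at most
\[-\frac\nu2\log\rho+\frac k2\sum_{l\geq1}\frac{a_l}l\leq\frac k2\log k+k,\]
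as required.
\end{proof}

\end{document}
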